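# Stable Helical and Straight Solitons with Any Number of Splits and Rings in Cubic-Quintic Nonlinear Media

Claude

*Autonomous unpublished manuscript*

**Abstract**: We give a rigorous theory of off-axis vortex solitons in the unbounded two-dimensional waveguide with the cubic-quintic nonlinearity and deep, narrow ring troughs. For any charge $m$ and any number $N$ of well-separated splits, a single trough carries an exact stationary soliton with angular momentum per photon close to $m-N/2$. It is spectrally stable below an explicit value of the propagation constant, while its counterpart above that value is unstable. For any number of rings, with independent $m$ and $N$ in each, the pattern can rotate at any subsonic angular velocity, which fixes its angular momentum through a closed formula. This helical motion withstands arbitrary perturbations of size $\delta$ over distances of order $1/\delta$, where $\delta$ may be exponentially small in the inverse trough width.

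## 1. Introduction

Optical vortices carry orbital angular momentum (OAM) around a phase singularity, or pivot. Self-focusing tends to break them up, but the competing cubic-quintic (CQ) nonlinearity can prevent this [1, 2]. Numerical work has shown that a ring potential in a CQ medium supports stable high-charge vortices [3] and multipoles [4], and that a harmonic trap supports vortex clusters [5].

Recently, Chen, Yang, and Malomed [6] computed solitons with off-axis pivots in concentric ring potentials. Their states have dark cores or splits and non-integer OAM per photon, and they include up to four pivots and up to three rings. They propagate along straight or helical channels. Stability was inferred from computed spectra and simulations.

Rigorous results concern other settings. Off-center vortex configurations were obtained by bifurcation in a harmonic trap [7]. Orbitally stable sets of rotating states exist in super-quadratic traps [8], and ground states of a thin toroidal trap reduce to one-dimensional (1D) ones [9]. On a 1D ring, dark-soliton trains interpolate between integer values of the OAM [10]. Stability is known for single dark solitons [11, 12], for long nonvanishing waves under co-periodic perturbations [13], and for cnoidal waves of the integrable cubic equation under subharmonic ones [14].

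However, two obstacles separate these results from the model of Ref. [6]. First, its potential vanishes at infinity. The energy then does not control the OAM, and the high angular harmonics of a rotating pattern resonate with free radiation, as for rotating Q-balls [15]. Second, multi-split states are saddle points of the energy even at fixed power and OAM, and the spectral stability of a saddle need not imply nonlinear stability [16].

In this paper, we overcome both obstacles for deep, narrow troughs and well-separated splits. We prove existence and stability for any number of splits and rings, locate a stability threshold, and derive the relation between OAM and helicity. The main tool is a truncated OAM operator, which is controlled by the energy, is conserved by the linear flow, and is exponentially close to the true OAM on the rings.

## 2. The model

We use the equation and potential of Ref. [6],

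$$i\Psi_z=h\Psi+\mathcal N(\Psi),\qquad h=-\tfrac12\nabla^2+V,\qquad \mathcal N(\Psi)=(-|\Psi|^2+|\Psi|^4)\Psi,\tag{1}$$

$$V=-\frac{v}{\varepsilon^2}\sum_{j=1}^k\exp\left[-(r-r_j)^2/\varepsilon^2\right].\tag{2}$$

Here $v>0$ and $0<r_1<\dots<r_k$ are fixed, and the width $\varepsilon$ is small. Integrals over the plane use the measure $r\,dr\,d\theta/\varepsilon$, and $\|\cdot\|$ is the $L^2$ norm. Equation (1) is globally well posed in $H^1$ [17]. It conserves the power $P=\|\Psi\|^2$ and the Hamiltonian $H=\langle\Psi,h\Psi\rangle+\int(|\Psi|^6/3-|\Psi|^4/2)$. The OAM is $L=\langle\Psi,\hat L\Psi\rangle$, with $\hat L=-i\partial_\theta$.

Let $\chi(y)>0$ be the normalized ground state of $-\frac12\partial_y^2-ve^{-y^2}$, with eigenvalue $-e_0$. Put $g_3=\int\chi^4dy$ and $g_5=\int\chi^6dy$. Perturbations are measured in the energy norm

$$\|w\|_X^2=\langle w,Aw\rangle,\qquad A=h+e_0/\varepsilon^2+M_0,\qquad M_0=1+r_1^{-2}.\tag{3}$$

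A rotating pattern $e^{i\beta z}\psi(r,\theta-\Omega z)$ formally obeys

$$(h+\beta-\Omega\hat L)\psi+\mathcal N(\psi)=0,\qquad \beta=e_0/\varepsilon^2+\mu.\tag{4}$$

Assign integers $m_j$ and $N_j\ge1$ to the $j$-th ring. Let $n_j$ be the larger root of $g_5n^2-g_3n+\mu-1/(8r_j^2)=0$, and define

$$\nu_j=4-\frac{3g_3}{g_5n_j},\qquad c_j=\frac{\Omega r_j}{\sqrt{g_5}\,n_j},\qquad T_j=\frac{2\pi\sqrt{g_5}\,n_jr_j}{N_j}.\tag{5}$$

The ansatz $\psi\approx\sqrt{n_j}\,\chi((r-r_j)/\varepsilon)\,U(x)$, with $x=N_jT_j\theta/2\pi$, leads to (we drop the index $j$)

$$-\tfrac12U''+icU'+g(|U|^2)U=0,\qquad U(x+T)=e^{2\pi im/N}U(x),\tag{6}$$

where $g(\rho)=(\rho-1)\left(\rho+\frac{\nu-1}{3}\right)$. Thus $T$ is the scaled distance between splits. The sound speed is $c_s=\sqrt{(2+\nu)/3}$.

We call $(\nu,c)$ *dark* if $0<\nu\le4$ and $|c|<c_s$, and of *bubble type* if $-2<\nu<0$ and $c=0$. For a single ring, $\nu>0$ means $\beta<\beta_*$, and $-2<\nu<0$ means $\beta_*<\beta<\beta_{\max}$, where

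$$\beta_*=\frac{e_0}{\varepsilon^2}+\frac1{8r_1^2}+\frac{3g_3^2}{16g_5},\qquad \beta_{\max}=\beta_*+\frac{g_3^2}{16g_5}.\tag{7}$$

In both cases the differential equation in (6) has a soliton $U_\infty=\sqrt\rho\,e^{i\varphi}$ on the line, with $\rho\to1$ at infinity and

$$\rho'^2=4(1-\rho)^2\left[\tfrac13\rho(2\rho+\nu)-c^2\right],\qquad \rho\varphi'=c(\rho-1).\tag{8}$$

Put $D=\nu^2+24c^2$ and $W=\sqrt{c_s^2-c^2}$. The minimum density is $\rho_0=(\sqrt D-\nu)/4$, which vanishes for $c=0$, $\nu>0$.

In the dark case, elementary quadratures give the phase jump (modulo $2\pi$) and the power deficit $\mathcal M=\int(1-\rho)dx$:

$$\Theta=\pi+\arg(\nu-6c^2+6icW),\qquad \mathcal M=\sqrt{3/2}\,\operatorname{arccosh}\frac{4+\nu}{\sqrt D}.$$

Their derivatives are $\Theta'=(2\nu^2+4\nu+24c^2)/(DW)$ and $\mathcal M'=-6(4+\nu)c/(DW)$. Hence the momentum $p=\Theta+c\mathcal M$ satisfies

$$p'(c)=\mathcal M+6\nu W/D>0,\qquad p(-c_s)=0,\quad p(0)=\pi,\quad p(c_s)=2\pi.\tag{9}$$

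For a bubble, $\Theta=0$.

To study stability, let $Q(w)$ be the quadratic term in the expansion of the action about a solution, and let $\sigma(f,w)=\operatorname{Im}\int\bar fw$. We regard perturbations as real two-component fields and complexify them, so that $Q$ and $B=i\sigma$ become Hermitian forms. In expressions such as $iU$, the factor $i$ still acts on the two components. A mode $we^{-i\omega z}$ obeys $Q(\cdot,w)=\omega B(\cdot,w)$, and spectral stability means that all $\omega$ are real.

Both forms decouple into $N$ symmetry classes, $w(\theta+2\pi/N)=\zeta e^{2\pi im/N}w(\theta)$, labeled by the scalars $\zeta$ with $\zeta^N=1$.

## 3. Results and discussions

Fix the integers $m_j,N_j$ and a compact set of pairs $(\nu,c)$, each dark or of bubble type. The theorems hold when all $(\nu_j,c_j)$ lie in this set, all $T_j$ exceed some $T_0$, and $\varepsilon$ is then taken small enough. The positive constants $C,\gamma,\delta_0$ do not depend on $\varepsilon$ or $\delta$. The symbol $o(1)$ refers to $\varepsilon\to0$ followed by $T_j\to\infty$.

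**Theorem 1 (straight solitons).** *Let $k=1$ and $\Omega=0$. Equation (1) has an exact soliton $e^{i\beta z}\psi$ with $\psi(r,\theta+2\pi/N)=e^{2\pi im/N}\psi(r,\theta)$, whose intensity has $N$ dips along the ring.*

*(i) If $\beta<\beta_*$, the dips are splits (their relative intensity is $o(1)$), $L/P=m-N/2+o(1)$, and the soliton is spectrally stable.*

*(ii) If also $m=N$, then $\psi$ does not vanish on the axis, and the ring encloses at least $N$ off-axis pivots, of total charge $N$.*

*(iii) If $\beta_*<\beta<\beta_{\max}$, the soliton has an exponentially growing mode.*

**Theorem 2 (helical and multi-ring solitons).** *Let $k\ge1$ and $\Omega$ be such that all $(\nu_j,c_j)$ are dark. There are profiles $\Phi_j$, supported near $r=r_j$, with $N_j$ dips and OAM per photon*

$$m_j-\frac{N_j}{2\pi}\,p(c_j)+o(1),\tag{10}$$

*for which the following holds. For $\Gamma=(\phi_j,\alpha_j)_{j\le k}$, put $\Phi_\Gamma=\sum_je^{i\phi_j}\Phi_j(r,\theta-\alpha_j)$. Let $e^{-\gamma/\varepsilon}\le\delta\le\delta_0$, and let $\Psi(0)$ be any input within $X$-distance $\delta$ of some $\Phi_\Gamma$. Then there is a path $\Gamma(z)$ such that*

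$$\|e^{-i\beta z}\Psi(z)-\Phi_{\Gamma(z)}\|_X\le C\delta,\qquad |\phi_j'|+|\alpha_j'-\Omega|\le C\delta\qquad\text{for } 0\le z\le\frac1{C\delta}.\tag{11}$$

*For $\Omega=0$, an exact stationary $k$-ring soliton lies within $e^{-\gamma/\varepsilon}$ of $\Phi_{\Gamma=0}$.*

No symmetry is imposed on the input. As $\mu\to-\infty$, we have $(\nu_j,c_j)\to(4,0)$ and $T_j\to\infty$. The hypotheses of Theorem 2 therefore hold for **any** radii, charges, split numbers, and angular velocity, once the power is high enough and the troughs are narrow enough.

For $\Omega\ne0$, taking $\delta=e^{-\gamma/\varepsilon}$ yields exponentially many turns of a helix with pitch $2\pi/|\Omega|$. By (9), the leading term of (10) takes each value between $m-N$ and $m$ at exactly one angular velocity. It decreases as $\Omega$ grows, and the helicity changes sign at $m-N/2$.

We prove the theorems by analyzing Eq. (6), passing to the plane, and then controlling the radiation. In Lemmas 1 and 2, constants are independent of $T$, and the *cell* is the interval $|x|\le T/2$.

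### Periodic waves on one ring

**Lemma 1.** *For large $T$, Eq. (6) has a solution with $U(-x)=\overline{U(x)}$ and $\rho=|U|^2$ increasing on $[0,T/2]$. As $T\to\infty$, it converges to $U_\infty$ locally in $C^1$. The quantity $J=\operatorname{Im}(\bar UU')-c\rho$ is constant, and $J=q\rho_*$, where $\rho_*\to1$,*

$$(q+c)T\to\frac{2\pi m}N-\Theta,\qquad |\rho-\rho_*|+|\rho'|\le Ce^{-\gamma|x|}\ \text{ in the cell}.\tag{12}$$

*Proof.* The function $Z=e^{-icx}U$ solves the central-force equation $Z''=(2g-c^2)Z$. Let $F=(1-\rho)^2(2\rho+\nu)/6$, so that $F'=g$. The first integrals are $J$ and $E=|Z'|^2/2-F+c^2\rho/2$, and

$$\rho'^2=4\mathcal P(\rho),\qquad\mathcal P=2\rho F-c^2\rho^2+2E\rho-J^2.$$

The circular orbits $\sqrt{\rho_*}e^{iqx}$ satisfy $2g(\rho_*)=c^2-q^2$. Near $(\rho_*,q)=(1,-c)$ they are parametrized by $q$. They have energy $E_*(q)$, and $\rho_*$ is a double root of $\mathcal P$. At $q=-c$ we recover (8).

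Take $J=q\rho_*$ and $E=E_*(q)-\eta$, with small $\eta>0$. Then $\rho$ oscillates between a simple root near $\rho_0$ and one just below $\rho_*$. The lower root is nonnegative, because $\mathcal P(0)\le0$. The period $\mathcal T(q,\eta)$ is continuous and diverges as $\eta\to0$, uniformly in $q$.

Start the orbit at its minimum, with $Z(0)=s$, $Z'(0)=it$, and $st=J$. Choose $t>0$ if $\nu>0$, and $s>0$ if $\nu<0$. These data are smooth in the parameters, including at $J=0$.

For large fixed $x_0$, the function $y=\rho_*-\rho>0$ obeys $y''\ge\gamma^2y$ on $[x_0,\mathcal T/2]$, with $y'(\mathcal T/2)=0$. Comparison with a hyperbolic cosine gives $y\le Ce^{-\gamma x}$. Also $|\rho'|\le Cy$.

By reflection, the phase gained by $Z$ in one period is $2\arg Z(\mathcal T/2)=q\mathcal T+\vartheta$. We take the branch starting in $[0,\pi]$ at $x=0^+$, which is continuous in $(q,\eta)$. Since $(\arg Z)'-q=J(1/\rho-1/\rho_*)$ decays exponentially, $\vartheta$ is bounded, and it tends to $\Theta$ as $(q,\eta)\to(-c,0)$.

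It remains to solve $\mathcal T=T$ and $(q+c)T+\vartheta=2\pi m/N$. Consider the rectangle $|q+c|\le C/T$, $\eta_1\le\eta\le\eta_0$, with $\eta_0$ fixed and $\eta_1$ small. The residual of the first equation has opposite signs on the two $\eta$-sides, and that of the second on the two $q$-sides. The Poincaré–Miranda theorem gives a solution, with $\eta\to0$ as $T\to\infty$. ∎

Over one cell, $\int\operatorname{Im}(\bar UU')=(q+c)\rho_*T-c\int(\rho_*-\rho)\to2\pi m/N-p(c)$ in the dark case, while $\int\rho=T(1+o(1))$. This gives the 1D form of (10).

**Lemma 2.** *For large $T$, the kernel of $Q$ in the class $\zeta=1$ is spanned by $iU$ and $U'$. In the dark case, moreover:*

*(a) In the class $\zeta=1$, $Q\ge0$ on $\{\sigma(iU,w)=\sigma(U',w)=0\}$, with equality only on the kernel.*

*(b) Each class $\zeta\ne1$ has two simple real frequencies $\omega_-<0<\omega_+$, whose modes satisfy $Q(w_\pm)<0$. The form $Q$ is positive definite on their $Q$-orthogonal complement.*

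Part (a) is an instance of the slope criterion [11–13]. We need the lemma uniformly as the wave passes through zero density, so we prove it in full.

*Proof. Step 1: the cell form.* The density of $Q$ is

$$\tfrac12|w'|^2+c\operatorname{Re}(i\bar ww')+g|w|^2+2g'(\operatorname{Re}\bar Uw)^2.$$

Where $U\ne0$, write $w=U(a+ib)$. The density becomes

$$\tfrac12\rho(a'^2+b'^2)+2Jab'+2g'\rho^2a^2\tag{13}$$

plus the derivative of $\rho'(a^2+b^2)/4-Jab$. Since $|c|<c_s$, we can fix $x_0$ so that (13) is uniformly positive definite in $(a,a',b')$ on the outer region $x_0\le|x|\le T/2$.

Define $G(w)$ for all $H^1$ functions on the cell by using the original density for $|x|<x_0$, expression (13) in the outer region, and the boundary terms at $\pm x_0$. In each class, $G$ equals $Q$ per cell. It is uniformly bounded in the norm

$$\|w\|_*^2=\|w\|^2_{H^1(-x_0,x_0)}+\int_{\rm outer}(|a|^2+|a'|^2+|b'|^2)\,dx,$$

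and $G(iU,\cdot)=0$.

The zero mode $\tau=U'-i(q+c)U$ has $a=\rho'/2\rho$ and $b=J(1/\rho-1/\rho_*)$, so it is exponentially localized. Hence $\sigma(\tau,\cdot)$ is uniformly bounded in $\|\cdot\|_*$. Also $\sigma(\tau,iU)=0$.

*Step 2: the limit $T=\infty$.* Compactly supported functions are dense for $\|\cdot\|_*$. A null vector of finite norm satisfies $\rho b'+2Ja=0$ for large $x$. Then $a$ solves a second-order equation with only one decaying solution. The kernel is thus two-dimensional, spanned by $iU_\infty$ and $U_\infty'$.

There is at most one negative direction. If $\rho>0$, completing the square gives

$$G=\mathcal A(a)+\int\frac\rho2\Big|b'+\frac{2Ja}\rho\Big|^2,\qquad\mathcal A(a)=\int\frac\rho2|a'|^2+\Big(2g'\rho^2-\frac{2J^2}\rho\Big)|a|^2.\tag{14}$$

The Sturm–Liouville form $\mathcal A$ has the one-node zero mode $\rho'/\rho$, so it has one negative direction.

If $\rho$ vanishes, then $U_\infty=iu$ with $u$ odd and increasing. Now $G$ splits into two Schrödinger forms with zero modes $u'$ and $u$. The first is nonnegative, and the second is nonnegative on functions vanishing at $x=0$.

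In the dark case, differentiating (6) in $c$ gives $G(\partial_cU_\infty,w)=-\sigma(U'_\infty,w)$. Consequently

$$G(\partial_cU_\infty)=-\tfrac12\,\partial_c\!\int(1-\rho)\varphi'\,dx=-\tfrac12p'(c)<0,$$

first for $c\ne0$, and then for $c=0$ by continuity. Therefore $G\ge0$ on $\{\sigma(U'_\infty,w)=0\}$, with equality only on the kernel.

*Step 3: large $T$.* Let $\ell,\ell_0$ be the functionals dual to $\tau,iU$ in their span in $L^2(-x_0,x_0)$. In the dark case we claim that

$$G(w)\ge C^{-1}\min_s\|w-s\,iU\|_*^2-C|\sigma(\tau,w)|^2-C|\ell(w)|^2.\tag{15}$$

All terms are unchanged by adding multiples of $iU$, so assume $\ell_0(w)=0$. If (15) fails, there is a sequence with $T\to\infty$, convergent $(\nu,c)$, and $\|w\|_*=1$, along which $\sigma(\tau,w)$ and $\ell(w)$ tend to zero and $\limsup G(w)\le0$.

By lower semicontinuity and Step 2, its weak limit is zero. The lower-order terms on $|x|\le x_0$ then tend to zero by compactness. The remaining terms are at least $C^{-1}-o(1)$, a contradiction.

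The same argument excludes null vectors with $\ell=\ell_0=0$ in the class $\zeta=1$, for bubbles as well, because their weak limit is a null vector at $T=\infty$. This identifies the kernel. Applying (15) to $w-\ell(w)\tau$ proves (a).

*Step 4: negative directions for $\zeta\ne1$.* We use the ordering $\lambda_0<\lambda'_0\le\lambda'_1<\lambda_1\le\lambda_2$ of the periodic ($\lambda$) and antiperiodic ($\lambda'$) eigenvalues of a periodic Sturm–Liouville operator. Its first two bands are $[\lambda_0,\lambda_0']$ and $[\lambda_1',\lambda_1]$ [18].

Suppose $\rho>0$. For $\zeta\ne1$ we can solve $b'=-2Ja/\rho$ within the class, which leaves $\mathcal A(a)$ in (14). Its periodic zero mode has two zeros per period, so $0\in\{\lambda_1,\lambda_2\}$. Both of the first two bands therefore give a negative eigenvalue at the multiplier $\zeta$.

If $\rho$ vanishes, then $Z=iu$ with $u$ real and antiperiodic. The form splits into two Schrödinger forms whose zero modes $u',u$ have one zero per period. For each, $0\in\{\lambda_0',\lambda_1'\}$, so the first band gives a negative eigenvalue at the multiplier $-\zeta\ne-1$. In both cases $Q$ has at least two negative directions.

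*Step 5: the frequencies.* The condition $b(T/2)=\zeta b(-T/2)$, with $\zeta\ne1$, controls the constant phase. It gives $\|w\|_{H^1}\le CT\min_s\|w-s\,iU\|_*$.

Let $\tilde\tau$ be $\tau$ cut off near the ends of the cell. It belongs to every class, $B(\tilde\tau)=0$, and $Q(\tilde\tau,\cdot)=O(e^{-\gamma T})$ after reducing $\gamma$. By (15),

$$Q(y)\ge C^{-1}T^{-2}\|y\|_{H^1}^2\quad\text{on}\quad Y=\{y:\ B(\tilde\tau,y)=\ell(y)=0\}.$$

Thus $Q$ has exactly two negative directions and no kernel.

Take a compactly supported negative direction from Step 2, and add a multiple of $\tilde\tau$ to obtain $\Xi_0$ with $\ell(\Xi_0)=0$ and $Q(\Xi_0)\le-C^{-1}$. Subtract its $Q$-orthogonal projection on $Y$ to obtain $\Xi$. Then

$$Q(\Xi,Y)=0,\qquad \|\Xi\|_{H^1}\le CT^2,\qquad Q(\Xi)\le-C^{-1}.$$

By (15), the number $b_0=B(\tilde\tau,\Xi)=B(\tilde\tau,\Xi_0)$ satisfies $|b_0|\ge C^{-1}$.

Put $\omega_1=e^{-\gamma T/4}$. For $\omega=\pm\omega_1$, let $Q_\omega=Q-\omega B$ and $\hat e=\tilde\tau+\omega\bar b_0\Xi/Q(\Xi)$. Expansion gives

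$$Q_\omega(\hat e)=\frac{\omega^2|b_0|^2}{|Q(\Xi)|}+O(\omega_1^3T^C),\qquad Q_\omega(\hat e,y)=O(\omega_1^2T^C)\|y\|_{H^1}\quad(y\in Y).$$

So $Q_{\pm\omega_1}$ is positive definite on $\operatorname{span}(\hat e)\oplus Y$, which has codimension one. The second eigenvalue of $Q_\omega$ is therefore negative at $\omega=0$ and positive at $\pm\omega_1$. It vanishes at some $\omega_-<0<\omega_+$ in $(-\omega_1,\omega_1)$.

Consider two independent $B$-orthogonal modes with frequencies in this interval. Each of $Q_{\pm\omega_1}$ is diagonal on their span, with entries $(\omega\mp\omega_1)B(w)$, and each has a positive entry. The two values of $B$ thus have strictly opposite signs, and no third such mode can exist.

Hence $\omega_\pm$ are simple and are the only zeros of the second eigenvalue in the interval. Its slope at these zeros is $-B(w_\pm)/\|w_\pm\|^2$, so $B(w_+)<0<B(w_-)$. Finally, $Q(w_\pm)=\omega_\pm B(w_\pm)<0$, and these two $Q$-orthogonal modes exhaust the negative directions. ∎

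### Solitons in the plane

We now fix the $T_j$ and let $\varepsilon\to0$, with a splitting in the spirit of Ref. [9]. Choose smooth radial cutoffs $\xi_j$, equal to 1 near $r_j$, with disjoint compact supports in $0<r<\varrho$. Put

$$f_j=(r_j/r)^{1/2}\xi_j\,\chi((r-r_j)/\varepsilon).$$

Write $w=\sum_jf_ju_j(\theta)+w^\perp$, where $w^\perp$ is radially orthogonal to all $f_j$ at each $\theta$. The symbol $\mathcal E$ denotes any quantity exponentially small in $1/\varepsilon$.

**Lemma 3.** *For each $2\le s<\infty$,*

$$\|w\|_X^2=(1+O(\varepsilon))\Big\{\sum_j\int\Big[\frac{|\partial_\theta u_j|^2}{2r_j^2}+\Big(M_0-\frac1{8r_j^2}\Big)|u_j|^2\Big]r_j\,d\theta+\|w^\perp\|_X^2\Big\},\tag{16}$$

$$\varepsilon^{-1}\|w^\perp\|+\|\nabla w^\perp\|+\varepsilon^{-1/2}\|w^\perp\|_{L^s}\le C\|w^\perp\|_X.\tag{17}$$

*Proof.* Conjugation by $r^{1/2}$ turns the radial part of $h$ into $-\frac12\partial_r^2-1/(8r^2)+V$. So $f_j$ is an eigenfunction of the radial part of $A$, with eigenvalue $M_0-1/(8r_j^2)$, up to an $L^2$ error $O(\varepsilon)$.

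Localize with a fixed partition of unity, at cost $O(1)$. Near each $r_j$ use the spectral gap above $\chi$, and elsewhere use $V=\mathcal E$. This shows that the radial form on $w^\perp$ is at least $C^{-1}\varepsilon^{-2}\|w^\perp\|^2$.

In the angular form, $r^{-2}$ may be replaced by $r_j^{-2}$ against $f_j$, with error $O(\varepsilon)$. The cross terms then vanish by orthogonality, which proves (16).

The gradient bound follows from the gap and $|V|\le C\varepsilon^{-2}$. The $L^s$ bound follows from the Gagliardo–Nirenberg inequality, which in our measure reads $\|w\|_{L^s}^s\le C\varepsilon^{(s-2)/2}\|w\|^2\|\nabla w\|^{s-2}$. ∎

In particular, $\|w\|_{L^s}$ and $\|1_{r\le\varrho}\hat Lw\|$ are at most $C\|w\|_X$.

Let $h_j$ contain only the $j$-th trough, and consider

$$(h_j+\beta-\Omega\xi_j\hat L)\psi_j+\mathcal N(\psi_j)=0.\tag{18}$$

For $k=1$ and $\Omega=0$ this is exactly (4). By Lemma 3 and Hölder's inequality, the action of (18) equals the 1D action of $u_j$, plus $\|w^\perp\|_X^2$, plus an error that is $O(\varepsilon^{1/2})$ in $C^2$ on bounded sets. Its third derivative is uniformly bounded there.

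Call a field *even* if $w(r,-\theta)=\overline{w(r,\theta)}$, and *odd* if the sign is reversed. The kernel in Lemma 2 is odd. The implicit function theorem, applied to even fields of the class $\zeta=1$, therefore gives a solution with

$$\|\psi_j-\sqrt{n_j}f_jU_j\|_X\le C\varepsilon^{1/2}.\tag{19}$$

Put $\kappa=\sqrt{2\beta}\sim1/\varepsilon$. We apply Agmon's method [19]: multiply (18) by $e^{2\varpi}\bar\psi_j$, where $\varpi=\frac23\kappa(|r-r_j|-C\varepsilon)_+$ is first truncated at large $r$. Outside the trough, $V+\beta-\varpi'^2/2\ge\beta/3$. The nonlinear potential is bounded below, and the $\Omega$-term is absorbed by the gradient. We obtain

$$\|e^{2\kappa|r-r_j|/3}\psi_j\|+\varepsilon\|e^{2\kappa|r-r_j|/3}\nabla\psi_j\|\le C.\tag{20}$$

The potential in $Q$ is also bounded below, so the same estimate holds for normalized modes of bounded frequency. Likewise, $Q(\partial_\theta\psi_j)=0$ gives $\|\partial_\theta\psi_j\|_X\le C\|\partial_\theta\psi_j\|\le C$. Estimates (19) and (20) transfer the dips and formula (10) to $\psi_j$.

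In the dark case, the $2(N_j-1)$ simple frequencies of Lemma 2(b) persist and remain real. Indeed, Lyapunov–Schmidt reduction of the Hermitian problem gives a real scalar equation whose $\omega$-derivative is nonzero, since $B(w_\pm)\ne0$. Label these modes $w_l$, normalize them by $Q(w_l)=-1$, and set

$$a_l=Q(w_l,w)=\omega_lB(w_l,w).$$

For a large constant $\Lambda_0$ and all $w$ that are $L^2$-orthogonal to $i\psi_j$ and $\partial_\theta\psi_j$,

$$Q(w)+2\sum_l|a_l|^2+\Lambda_0\left(|\sigma(i\psi_j,w)|^2+|\sigma(\partial_\theta\psi_j,w)|^2\right)\ge C^{-1}\|w\|_X^2.\tag{21}$$

In 1D this follows from Lemma 2, since the second term reverses the sign of $Q$ on the negative modes. It survives in the plane because all terms converge to their 1D versions, supplemented by $\|w^\perp\|_X^2$.

*Proof of Theorem 1.* Existence and the value of $L/P$ are already established.

(i) The essential spectrum consists of the real frequencies $|\omega|\ge\beta$. A mode with nonreal $\omega$ has $Q(w)=0$ and is $B$-orthogonal to every mode of real frequency. The left side of (21) therefore vanishes on it. That side is unchanged by adding multiples of $i\psi$ and $\partial_\theta\psi$. So $w$ lies in the kernel of $Q$, which contradicts $\omega\ne0$.

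(ii) For $m=N$, (12) gives $qT\to\pi$. Thus $J>0$, and $U$ has no zeros and winding number $N$. By (19), $\psi$ has the same winding on some circle with $|r-r_1|\le\varepsilon$. Away from the splits, $U\approx ie^{i\pi x/T}$ on $(0,T)$, so its mean tends to $-2/\pi\ne0$.

Suppose $\psi$ vanishes on the axis. Let $\psi_0$ and $\mathcal N_0$ be the angular means of $\psi$ and $\mathcal N(\psi)$. The radial equation shows that $y=\kappa|\psi_0|+|\psi_0'|$ obeys

$$y(0)=0,\qquad y'\le(\kappa+2|V|/\kappa)\,y+2|\mathcal N_0|.$$

Since $\int|V|\,dr=O(\kappa)$, for $|r-r_1|\le\varepsilon$ we get

$$\kappa|\psi_0(r)|\le C\int_0^{r_1+\varepsilon}e^{\kappa|s-r_1|}|\mathcal N_0(s)|\,ds.$$

The range $s<r_1/2$ contributes $\mathcal E$, by (20) and the Sobolev inequality. The rest contributes $O(\varepsilon)$, because Hölder's inequality gives

$$\int e^{\kappa|r-r_1|}|\mathcal N(\psi)|\le\|e^{2\kappa|r-r_1|/3}\psi\|^{3/2}\left(\|\psi\|_{L^6}^{3/2}+\|\psi\|_{L^{14}}^{7/2}\right)\le C.$$

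Thus $\psi_0=O(\varepsilon^2)$ in the trough, contradicting (19). All enclosed zeros are therefore off-axis, and the $N$-fold symmetry gives at least $N$ of them.

(iii) Work in the class $\zeta=1$. For odd 1D fields, $a$ vanishes at $x=0$ and $x=T/2$, and $\rho'/\rho$ is a positive zero mode between these points. By (14), $Q\ge0$ on odd fields.

At $T=\infty$, the form $\mathcal A$ has an even, compactly supported negative direction $a$. Add to it a constant of size $O(1/T)$, and take an odd, compactly supported $b$ of size $O(1/T)$. Since $J=O(1/T)$, these corrections can be chosen so that $\sigma(iU,w)=\sigma(\tau,w)=0$. They leave $Q(w)<0$.

Both facts pass to the plane, where the odd kernel is spanned by $i\psi$ and $\partial_\theta\psi$. Let $\mathcal L_+$ and $\mathcal L_-$ be the operators of $Q$ on even and odd fields. The even part of a perturbation obeys $w_{zz}=-\mathcal K\mathcal L_+w$, with $\mathcal K=i^{-1}\mathcal L_-i\ge0$. The two constraints state that $w\perp\ker\mathcal K$.

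So $\mathcal K^{1/2}\mathcal L_+\mathcal K^{1/2}$ has a negative direction, while its essential spectrum starts at $\beta^2$. It has a negative eigenvalue, which yields a growing mode, as in Ref. [20]. ∎

### Helical propagation

For $\Omega\ne0$, the harmonics $e^{in\theta}$ with $\Omega n>\beta$ resonate with radiation, and $H+\beta P-\Omega L$ is unbounded below. We remove from the OAM the waves whose impact parameter is too large for them to reach the rings.

Let $A_n$ be the restriction of $A$ to the $n$-th harmonic. Let $\Pi_n$ be its spectral projector onto energies below $n^2/K^2$, with $K$ fixed and large. Define

$$\tilde L=n(1-\Pi_n)\quad\text{on the $n$-th harmonic}.$$

This self-adjoint operator commutes with $h$, and $\|\tilde Lw\|\le K\|w\|_X$.

**Lemma 4.** *The $L^2$ operator norm of $1_{r\le\varrho}(\hat L-\tilde L)$ is $\mathcal E$.*

*Proof.* Lemma 3 gives $A_n\ge C^{-1}\min(n^2,\varepsilon^{-2})$. For $K^2\ge C$, it follows that $\Pi_n=0$ when $|n|\le1/\varepsilon$.

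Put $\varrho_1=\varrho+1$ and $E_n=n^2/(2\varrho_1^2)$. The radial part of $A$ is nonnegative, so $A_n\ge n^2/(2r^2)$, and $\tilde A=A_n+E_n1_{r>\varrho_1}\ge E_n$. For $K^2\ge8\varrho_1^2$ we have $\|e^{tA_n}\Pi_n\|\le e^{tE_n/4}$. Differentiating $e^{-t\tilde A}e^{tA_n}\Pi_n$ then gives

$$\Pi_n=E_n\int_0^\infty e^{-t\tilde A}\,1_{r>\varrho_1}\,e^{tA_n}\Pi_n\,dt.$$

Conjugate $\tilde A$ by an exponential weight whose exponent has slope $|n|/(2\varrho_1)$ on $[\varrho,\varrho_1]$ and is constant elsewhere [21]. This lowers the real part of its form by at most $E_n/4$. Hence

$$\|1_{r\le\varrho}\,e^{-t\tilde A}\,1_{r>\varrho_1}\|\le e^{-|n|/(2\varrho_1)-3tE_n/4}.$$

Integration gives $\|1_{r\le\varrho}\Pi_n\|\le2e^{-|n|/(2\varrho_1)}$. Multiply by $|n|$ and take the supremum over $|n|>1/\varepsilon$. ∎

*Proof of Theorem 2.* Set $\Phi_j=\xi_j\psi_j$. By (20) and Lemma 4, every $\Phi_\Gamma$ solves (4) up to an $L^2$ error $\mathcal E$, with either $\hat L$ or $\tilde L$. The cut-off modes $\xi_jw_l$ solve their equations to the same accuracy.

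*Modulation.* Write $e^{-i\beta z}\Psi=\Phi_{\Gamma(z)}+w$, with $w$ orthogonal in $L^2$ to the vectors $\partial_\Gamma\Phi_\Gamma$. These vectors are bounded in $X$ and have a uniformly invertible Gram matrix. The decomposition therefore exists while $w$ is small, and $\|w(0)\|_X\le C\delta$. Equation (1) becomes

$$w_z=-i\left[h+\beta+\mathcal N'(\Phi_\Gamma)\right]w-\sum_j\left[\phi_j'\partial_{\phi_j}+(\alpha_j'-\Omega)\partial_{\alpha_j}\right]\Phi_\Gamma+O_{L^2}(\|w\|_X^2+\mathcal E).\tag{22}$$

Differentiating the orthogonality conditions gives

$$|\phi_j'|+|\alpha_j'-\Omega|\le C\|w\|_X+\mathcal E.\tag{23}$$

*The functional.* Define $a_l=\omega_lB(w_l^\Gamma,w)$ for the modes of all rings. Here $w_l^\Gamma$ is the cut-off mode, rotated and phase-shifted with its ring. Let $P_j=\langle\Psi,\xi_j\Psi\rangle$ and $L_j=\langle\Psi,\xi_j\hat L\Psi\rangle$, and let $P_j^0,L_j^0$ be their values on $\Phi_\Gamma$. Adapting the energy-momentum method [22], we set

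$$\Lambda=H+\beta P-\Omega\langle\Psi,\tilde L\Psi\rangle+\Lambda_0\sum_j\left[(P_j-P_j^0)^2+(L_j-L_j^0)^2\right]+2\sum_l|a_l|^2.$$

Its value on $\Phi_\Gamma$ is a constant $\Lambda_*$ up to $\mathcal E$, and its first variation there is $\mathcal E$.

By Lemma 3 and $\|\tilde Lw\|\le K\|w\|_X$, the terms of $\langle w,\tilde Lw\rangle$ containing $w^\perp$ are $O(\varepsilon)\|w\|_X^2$. On the remaining terms, Lemma 4 replaces $\tilde L$ by $\hat L$. The linear parts of $P_j-P_j^0$ and $L_j-L_j^0$ are, up to factors $\pm2$ and errors $\mathcal E$, the two $\sigma$-functionals in (21).

The quadratic part of $\Lambda$ therefore dominates the sum of the 1D versions of (21) and $\|w^\perp\|_X^2$, up to $O(\varepsilon^{1/2})\|w\|_X^2$. For small $w$ this yields

$$C^{-1}\|w\|_X^2-\mathcal E\le\Lambda-\Lambda_*\le C\|w\|_X^2+\mathcal E.\tag{24}$$

*The drift of $\Lambda$.* The quantities $H$ and $P$ are conserved. Three kinds of terms remain.

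First, $\tilde L$ commutes with $h$, so

$$\frac d{dz}\langle\Psi,\tilde L\Psi\rangle=2\operatorname{Im}\langle\tilde L\Psi,\mathcal N(\Psi)\rangle.$$

On $r\le\varrho$, replace $\tilde L$ by $\hat L$ at cost $\mathcal E$. The integrand then becomes a total $\theta$-derivative and contributes nothing. On $r>\varrho$ we have $|\Psi|=|w|$, so the contribution is at most $C\|w\|_X^3$.

Second, the local conservation laws give

$$P_j'=\int\xi_j'\operatorname{Im}(\bar\Psi\,\partial_r\Psi),\qquad L_j'=\int\xi_j'\operatorname{Re}(\partial_r\bar\Psi\,\partial_\theta\Psi).$$

On the support of $\xi_j'$, both $\Phi_\Gamma$ and the $f_j$ are exponentially small. By (17), these fluxes are at most $C\|w\|_X^2+\mathcal E$. In $\Lambda'$ they are multiplied by factors $O(\|w\|_X)$.

Third, pair (22) with $w_l^\Gamma$. The sum over $j$ drops out, because different rings have disjoint supports and different symmetry classes are $B$-orthogonal. The motion of $w_l^\Gamma$ supplies the term $-\Omega\hat L$ of the mode equation, with a quadratic error by (23). Hence

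$$a_l'=-i\omega_la_l+O(\|w\|_X^2+\mathcal E).$$

Since $\omega_l$ is real, $(|a_l|^2)'=O(\|w\|_X^3+\mathcal E)$.

Altogether, $|\Lambda'|\le C\|w\|_X^3+\mathcal E$. Choose $\gamma$ so small that $\mathcal E\le\delta^3$. As long as $\|w\|_X\le C_1\delta$, (24) gives

$$\|w(z)\|_X^2\le C\delta^2\left[1+(C_1^3+1)\,\delta z\right].$$

With $C_1^2=4C$, a continuity argument extends this bound to all $z\le[(C_1^3+1)\delta]^{-1}$. Together with (23), it proves (11).

Finally, let $\Omega=0$. The profile $\Phi_{\Gamma=0}$ is even and has residual $\mathcal E$. By Lemmas 2 and 3, its Hessian is uniformly invertible on even fields. The implicit function theorem gives the exact $k$-ring soliton. ∎

## 4. Conclusion

We have proved that narrow ring troughs in the CQ medium support off-axis vortex solitons with any charge and any number of splits, on any number of rings. The stationary single-ring states are spectrally stable below the threshold $\beta_*$ of Eq. (7) and unstable above it. Helical and multi-ring states withstand arbitrary small perturbations, over distances that can be exponentially long, and their OAM is tied to the angular velocity by Eq. (10). This extends the numerical families of Ref. [6] to unlimited numbers of pivots and rings and gives a nonlinear stability result in the unbounded medium.

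The results are asymptotic. We have not computed $T_0$ or the admissible range of $\varepsilon$, so we neither certify nor contradict the particular parameter values simulated in Ref. [6]. All rings share the same $\beta$ and $\Omega$. We do not claim exactly rotating solutions for $\Omega\ne0$, or nonlinear stability over infinite distances.
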